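# Fast Decomposition of Strings into Palindromes with Errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $k$-palindrome is a string at Hamming or edit distance at most $k$ from a palindrome. Adamczyk et al. [CSR 2017] showed how to decompose a string, with at most $g$ gaps, into exact palindromes or into *maximal* $k$-palindromes. They asked whether decompositions into arbitrary $k$-palindromes can be computed efficiently. We answer this question with algorithms that take $O(gk^2n\log n)$ time under the Hamming distance and $O(gk^3n\log n)$ time under the edit distance, for a string of length $n$.

We also compute a factorization into the minimum number of $k$-palindromes in $O(k^2n)$ and $O(k^3n)$ time, respectively. For every fixed $k$, this matches the linear time achieved for exact palindromes by Borozdin et al. [CPM 2017]. Both results rest on a description of the $k$-palindromic suffixes of a string by few arithmetic progressions. Finally, we show that the exponent 2 is optimal for evaluating the underlying Hamming-distance recurrence by minimum operations alone.

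**Keywords:** string algorithm; approximate palindrome; palindromic length; approximate periodicity

## 1 Introduction

A *palindrome* is a string equal to its reverse. The study of algorithms that split a string into palindromes goes back to Knuth, Morris, and Pratt [14] and to Galil and Seiferas [9]. A factorization of a length-$n$ string into the fewest palindromes can be found in $O(n\log n)$ time [8, 12] and even in $O(n)$ time [6, 19]. These algorithms use the fact that the palindromic suffixes of a string form $O(\log n)$ arithmetic progressions. We prove a counterpart of this fact for palindromes with errors and turn it into algorithms.

We write $[i..j)=\{i,\dots,j-1\}$ and $[i..j]=\{i,\dots,j\}$. Positions are numbered from 0, and $T[i..j)=T[i]\cdots T[j-1]$. The input string $T$ has length $n$ and is over an integer alphabet. All algorithms are deterministic and run on the word RAM.

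As in [1], we fix an involution $f$ on the alphabet. The *mirror image* $\overline X$ of a string $X$ is obtained by reversing $X$ and applying $f$ to every letter. From now on, a palindrome is a string $W$ with $W=\overline W$. This covers ordinary palindromes ($f=\mathrm{id}$) and complemented palindromes in DNA.

Let $d$ be the Hamming distance, which is infinite for strings of different lengths, or the edit distance. For $k\ge1$, a string $X$ is a *$k$-palindrome* if $d(X,W)\le k$ for some palindrome $W$. Throughout the paper,
$$K=k^2\ \text{ under the Hamming distance},\qquad K=k^3\ \text{ under the edit distance}.$$

### 1.1 Decompositions with Gaps and Errors

A $k$-palindromic substring is *maximal* if it is the longest one with its centre. All maximal $k$-palindromes can be computed in $O(nk)$ time under both distances [1, 11]. Palindromes with errors have also been studied in streaming and in small space [2, 4, 10].

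Given $g,m\ge1$, Adamczyk, Alzamel, Charalampopoulos, Iliopoulos, and Radoszewski [1] considered decompositions of $T$ into palindromes of length at least $m$ and at most $g$ arbitrary strings, called *gaps*. The goal is to minimize the total length of the gaps. They achieved $O(gn\log n)$ time for exact palindromes and $O(n(g+k))$ time for maximal $k$-palindromes, of which there are only $O(n)$.

They left the case of arbitrary $k$-palindromes as an open question, pointing to the lack of a comparable combinatorial structure. Direct dynamic programming takes $O(gn^2)$ time, and we know of no published subquadratic algorithm, even for $k=1$. We settle the question in Section 4.

**Theorem 1.** *A decomposition of a length-$n$ string into $k$-palindromes of length at least $m$ and at most $g$ gaps, with minimum total gap length, can be computed in $O(gKn\log n)$ time and $O(gn)$ space.*

The main ingredient is Theorem 9 in Section 2. It implies that the starting positions of the $k$-palindromic suffixes of a string form $O(k\log n)$ arithmetic progressions and $O(K\log n)$ further positions. Under the Hamming distance, $O(\log n)$ progressions suffice.

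The link between approximate palindromes and approximate periodicity appears in [4, 10]. Like Bathie, Kociumaka, and Starikovskaya [4], we use the structural theorem of Charalampopoulos, Kociumaka, and Wellnitz [7]. The new step concerns the nearly periodic case: apart from $O(K)$ exceptions per scale, the witness palindrome can be chosen to be exactly periodic.

### 1.2 Palindromic Length with Errors

The *$k$-palindromic length* of $T$ is the minimum number of $k$-palindromes whose concatenation is $T$. Here we assume that single letters are $k$-palindromes. This always holds under the edit distance. Under the Hamming distance, it holds if $f$ has a fixed point, in particular for ordinary palindromes. In Section 5 we remove the logarithmic factor for this problem.

**Theorem 2.** *The $k$-palindromic lengths of all prefixes of a length-$n$ string, and an optimal factorization of the whole string, can be computed in $O(Kn)$ time and $O(n)$ space.*

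The proof combines Theorem 9 with the bit-packing technique that Borozdin, Kosolobov, Rubinchik, and Shur [6] introduced for exact palindromes.

### 1.3 Dependence on the Number of Errors

Theorem 1 follows from an $O(Kn\log n)$-time solution to the following problem.

> **Palindromic Minima**
>
> **Input:** A string $T$, integers $k,m\ge1$, and values $a_0,a_1,\dots,a_{n-1}$ that are revealed one at a time.
>
> **Output:** For each $j\in[1..n]$, as soon as $a_{j-1}$ is revealed, the value $\mu_j=\min\{a_i: j-i\ge m,\ T[i..j)\text{ is a $k$-palindrome}\}$, where $\min\emptyset=\infty$.

For $m=1$, our solution is a *min-circuit*: it applies to the values a sequence of binary minimum operations that depends only on $T$ and $k$. In Section 6 we show that the factor $k^2$ is essentially necessary for such solutions.

**Theorem 3.** *Consider the Hamming distance, $f=\mathrm{id}$, and $m=1$. For every $\varepsilon>0$, there are infinitely many $k$ such that, for all sufficiently large $n$, some binary string of length $n$ requires min-circuits of size $\Omega(k^{2-\varepsilon}n)$ for Palindromic Minima. The implied constant depends only on $\varepsilon$.*

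This bound does not apply to general word-RAM algorithms. We do not know whether the factor $k^3$ is needed under the edit distance.

## 2 Structure of $k$-Palindromic Suffixes

We use three standard properties of both distances.

- **(P1)** $d(\overline X,\overline Y)=d(X,Y)$ and $d(XX',YY')\le d(X,Y)+d(X',Y')$.
- **(P2)** If $d(X,Y)$ is finite, every factorization of $X$ *induces* a factorization of $Y$, with possibly empty factors, such that the distances between corresponding factors sum to $d(X,Y)$.
- **(P3)** Removing the first letters of two non-empty strings does not increase their distance. The same holds for the last letters.

A pair $(i,j)$ with $0\le i\le j\le n$ is *valid* if $T[i..j)$ is a $k$-palindrome. Its *centre* is $i+j$.

Removing the first and the last letter of a $k$-palindrome of length at least 2 gives a $k$-palindrome. This follows from (P3) if the witness palindrome has length at least 2. Otherwise $d$ is the edit distance, and the remaining string is shorter than $k$.

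For $s\in[0..2n]$, let $E[s]$ be the largest $j$ such that $(s-j,j)$ is valid, or $-1$ if there is none. Then, for $0\le i\le j\le n$,
$$(i,j)\text{ is valid}\iff j\le E[i+j].$$

A non-empty string is *primitive* if it is not a power of a shorter string. A string is *periodic* if its smallest period is at most half of its length. We need three known results.

**Fact 4** ([1, 11])**.** *The array $E$ can be computed in $O(nk)$ time and $O(n)$ space.*

**Fact 5** ([3, 15])**.** *After $O(n)$-time preprocessing, one can test in $O(1)$ time whether a given substring of $T$ is periodic and, if so, return its smallest period.*

**Theorem 6** ([7, Theorems 3.1 and 5.1])**.** *Consider a pattern $P$, a text of length at most $\frac32|P|$, and an integer $\kappa\in[1..|P|]$. At least one of the following holds.*

1. *The substrings of the text within distance $\kappa$ of $P$ have $O(\kappa^2)$ distinct starting positions. Under the Hamming distance, they have $O(\kappa)$.*
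2. *There is a primitive string $Q$ with $|Q|\le|P|/(128\kappa)$ such that $P$ is at distance less than $2\kappa$ from a substring of $Q^\infty=QQ\cdots$.*

A *block* is an interval $I=[e-\ell..e)$, where $\ell$ is a power of two, $e$ is a positive multiple of $\ell$, and $e+2\ell\le n$. Its *range* is $J(I)=[e+2\ell..e+5\ell)\cap[0..n]$. For $j\in J(I)$, let
$$S(I,j)=\{i\in I:(i,j)\text{ is valid}\}.$$

**Observation 7.**

1. *Every $j$ lies in the ranges of at most three blocks of each length.*
2. *If $i\in I$ and $j\in J(I)$, then $2|I|<j-i<6|I|$.*
3. *If $b$ is a power of two, $i,j\in[0..n]$, and $j-i\ge3b$, then $i\in I$ and $j\in J(I)$ for some block $I$ of length at least $b$.*

*Proof.* The first two parts are immediate. For the third, take the largest power of two $\ell$ with $\lfloor j/\ell\rfloor-\lfloor i/\ell\rfloor\ge3$. Then $\ell\ge b$. By maximality the difference is at most 5, so the length-$\ell$ block containing $i$ is as required. ∎

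We assign a *step* $q(I)$ to every block $I=[e-\ell..e)$. If $\ell\ge4k$, consider $8k$ consecutive substrings of length $\lfloor\ell/(4k)\rfloor$, the first of which starts at position $e$. We call them *samples*; they all lie in $T[e..e+2\ell)$. If more than half of the samples are periodic with the same smallest period, then $q(I)$ is this period. In all other cases, $q(I)=1$. There are $O(n)$ blocks, so Fact 5 and a majority vote give all the steps in $O(nk)$ time.

The *tail* of $x\in I$ is the set
$$\mathrm{tail}(x)=\{x,\ x+q(I),\ x+2q(I),\dots\}\cap I.$$
Tails alone do not describe $S(I,j)$, as the following variant of an example from [7] shows.

**Example 8.** Consider the Hamming distance and $f=\mathrm{id}$. Let $T$ consist of zeros, except for $k+1$ ones near its middle. A substring containing all the ones is a $k$-palindrome exactly if its reflection maps some one onto a one, possibly itself. The centres of these $k$-palindromes are determined by the pairwise sums of the positions of the ones. There can be $\Theta(k^2)$ such sums, spaced irregularly.

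**Theorem 9.** *For every block $I$ and every $j\in J(I)$, the set $S(I,j)$ is a union of $O(k)$ tails and $O(K)$ further positions. Under the Hamming distance, at most one tail is needed.*

*Proof.* Let $I=[e-\ell..e)$, $S=S(I,j)$, and $M=T[e..j)$, so that $2\ell\le|M|<5\ell$. We may assume that $S\ne\emptyset$ and $\ell\ge k$.

Let $i\in S$ and $X=T[i..j)$. By (P1) and the triangle inequality, $d(X,\overline X)\le2k$. As $\overline M$ is a prefix of $\overline X$, some prefix of $X$ is within distance $2k$ of $\overline M$.

We apply Theorem 6 to the pattern $\overline M$, the text $T[e-\ell..j)$, and $\kappa=2k$. In the first case $|S|=O(k^2)$, and we are done. In the second case, taking mirror images, we obtain a primitive string $Q$ such that $M$ is at distance less than $4k$ from a substring of $Q^\infty$. Its length $q$ is at most $|M|/(256k)$, so
$$\ell\ge51kq.$$

By (P2), more than $4k$ of the samples are substrings of $Q^\infty$. They have length at least $2q$, so their smallest period is $q$ by the periodicity lemma. Hence $q=q(I)$. Let $i_0=\min S$.

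**Claim 10.** *The string $\overline Q$ is a rotation of $Q$, and $T[i_0..j)$ is within distance $10k$ of a substring of $Q^\infty$.*

*Proof.* Some prefix $X'$ of $T[i_0..j)$ is within distance $2k$ of $\overline M$, and thus within distance $6k$ of a substring of $\overline Q^{\,\infty}$. The prefix $X'$ and the suffix $M$ overlap in at least $|M|-2k-\ell\ge49kq$ positions. The overlap therefore contains $10k+1$ disjoint substrings of length $q$.

By (P2), one of them, say $Y$, equals its counterpart in both induced factorizations. Write $T[i_0..j)=X_1YX_2$. There are strings $R_1,R_2$ with $d(X_1,R_1)\le6k$ and $d(X_2,R_2)\le4k$ such that $R_1Y$ is a substring of $\overline Q^{\,\infty}$ and $YR_2$ is a substring of $Q^\infty$. Thus $Y$ is a rotation of both $\overline Q$ and $Q$, and $R_1YR_2$ is a substring of $Q^\infty$. ◁

Let $R$ be the two-way infinite string $\cdots QQQ\cdots$, indexed so that the substring from Claim 10 has the form $R[r..j)$. Applying (P2) to the factorization of $T[i_0..j)$ into letters gives a non-decreasing map $\pi:[i_0..j]\to\mathbb Z$ with $\pi(j)=j$ such that the *weights*
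$$w(z)=d\big(T[z],\,R[\pi(z)..\pi(z+1))\big),\qquad z\in[i_0..j),$$
sum to at most $10k$. Positions of positive weight are called *defects*; there are at most $10k$ of them. Writing $w[x..y)$ for the total weight of $[x..y)$, we have
$$d\big(T[x..y),\,R[\pi(x)..\pi(y))\big)\le w[x..y)\qquad\text{and}\qquad|\pi(x)-x|\le10k.\tag{1}$$
Under the Hamming distance, $\pi$ is the identity.

All congruences below are modulo $q$. Since $\overline Q$ is a rotation of $Q$, there is an integer $\gamma$ such that
$$\overline{R[x..y)}=R[\gamma-y..\gamma-x)\qquad\text{for all }x\le y.\tag{2}$$
In particular, $R[x..y)$ is a palindrome whenever $x+y\equiv\gamma$.

Call $i\in I$ *regular* if $d(T[i..j),R[x..y))\le k$ for some $x\le y$ with $x+y\equiv\gamma$. Regular positions belong to $S$. If $i$ is regular and $i+q\in I$, then $i+q$ is regular: both strings have length at least $2\ell-k\ge q$, and (P3) lets us remove their first $q$ letters. The regular positions thus form at most one tail in each residue class. It remains to count the residues and the irregular elements of $S$.

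Fix $i\in S$, let $s=i+j$, and let $W$ be a palindrome with $d(T[i..j),W)\le k$. Write
$$W=B_1\cdots B_t\,W_0\,\overline{B_t}\cdots\overline{B_1},\qquad|B_1|=\dots=|B_t|=q,\quad|W_0|<2q.$$
As $|W|\ge2\ell-k$, we have $t>11k$. The induced factorization of $T[i..j)$ has cut points
$$i=x_0\le\dots\le x_t\le y_t\le\dots\le y_0=j.$$
The differences between the lengths of corresponding factors sum to at most $k$ in absolute value. Hence
$$|x_u+y_u-s|\le k\qquad\text{for }u\in[0..t],\tag{3}$$
and $x_u+y_u=s$ under the Hamming distance.

For $u\in[1..t]$, *layer* $u$ consists of the intervals $[x_{u-1}..x_u)$ and $[y_u..y_{u-1})$. Layer $t+1$ is the interval $[x_t..y_t)$. The *cost* of a layer is the total distance between its substrings and their counterparts in $W$. Its *weight* is the total weight of its positions. A layer $u\le t$ is *clean* if its cost and weight are both zero; layer $t+1$ is never clean. The costs sum to at most $k$ and the weights to at most $10k$, so a clean layer exists.

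If layer $u$ is clean, then $B_u=R[\pi(x_{u-1})..\pi(x_u))$ and $\overline{B_u}=R[\pi(y_u)..\pi(y_{u-1}))$. As $Q$ is primitive, equal length-$q$ substrings of $R$ start at congruent positions. So (2) gives
$$\pi(x_{u-1})+\pi(y_{u-1})\ \equiv\ \pi(x_u)+\pi(y_u)\ \equiv\ \gamma.\tag{4}$$
By (1), (3), and (4), $s$ is within $21k$ of an integer congruent to $\gamma$. Hence $S$ meets at most $42k+1$ residue classes. Under the Hamming distance $s\equiv\gamma$, so $S$ meets one class. This bounds the number of tails.

**Claim 11.** *Under the Hamming distance, $S$ has $O(k^2)$ irregular elements.*

*Proof.* It suffices to show that $i$ is regular unless $s-1$ is a sum of two defects, possibly equal. Assume that it is not such a sum. Since $s\equiv\gamma$, the string $R[i..j)$ is a palindrome. For a defect $z\in[i..j)$, the position $z'=s-1-z$ is not a defect, so
$$T[z']=R[z']=f(R[z])\ne f(T[z]).$$
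Thus $T[i..j)$ differs from $W$ at one of the positions $z,z'$. These pairs are disjoint for distinct defects, so $[i..j)$ contains at most $k$ defects. Therefore $d(T[i..j),R[i..j))\le k$, and $i$ is regular. ◁

From now on, $d$ is the edit distance. A *group* is a maximal sequence $u,\dots,v$ of consecutive layers that are not clean. If $v\le t$, the group has two *sides*: the left side $[x_{u-1}..x_v)$ and the right side $[y_v..y_{u-1})$. If $v=t+1$, the group is *central* and has the single side $[x_{u-1}..y_{u-1})$. The central group has $u>1$, because a clean layer exists.

A group of total cost $c$ and total weight $\omega$ has at most $c+\omega$ layers other than $t+1$. We call it *tangled* if $c<\omega$ and, in addition, it is central or has defects on both sides.

**Claim 12.** *If $[i..i+12kq)$ contains no defect and no group is tangled, then $i$ is regular.*

*Proof.* A *repair* of $[x..y)$ of *type* $(\alpha,\beta)$ is a string $R[x'..y')$ with $x'\le y'$, $x'\equiv\alpha$, and $y'\equiv\beta$. Its cost is its distance from $T[x..y)$. Since $R$ has period $q$, repairs of adjacent intervals of types $(\alpha,\beta)$ and $(\beta,\beta')$ concatenate to a repair of type $(\alpha,\beta')$. Its cost is at most the sum of the two costs.

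Call the type $(\pi(x),\pi(y))$ *standard*. By (1), every interval has a standard repair whose cost is at most its weight. We use these repairs for the clean layers, at no cost. We also use them for every group with $u>1$ and $\omega\le c$, at cost at most $c$.

Now consider a non-central group $u,\dots,v$ whose left side has no defect. Let $L$ and $L'$ be the substrings on its left and right sides, and let $B=B_u\cdots B_v$. Then $L=R[\pi(x_{u-1})..\pi(x_v))$ is its own standard repair. Moreover,
$$d(L',\overline L)\le d(L',\overline B)+d(B,L)\le c,\qquad\overline L=R[\gamma-\pi(x_v)..\gamma-\pi(x_{u-1})).$$
Layer $v+1$ is clean. By (4), $\overline L$ is therefore a repair of the right side of type $(\pi(y_v),\gamma-\pi(x_{u-1}))$. If $u>1$, then layer $u-1$ is clean too, and this type is standard. Symmetrically, a non-central group with $u>1$ and no defect on the right side has standard repairs of total cost at most $c$.

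As no group is tangled, we have covered all groups with $u>1$. If a group with $u=1$ exists, its left side has length at most $(c+\omega)q+c\le12kq$, so it has no defect. The previous paragraph then repairs the group at cost at most $c$, and the type on its right side ends with $\gamma-\pi(i)$. If there is no such group, layer 1 is clean and $\pi(j)\equiv\gamma-\pi(i)$.

In both cases, concatenating all the repairs gives a repair of $[i..j)$ of type $(\pi(i),\gamma-\pi(i))$ and cost at most $k$. Thus $i$ is regular. ◁

**Claim 13.** *Under the edit distance, $S$ has $O(k^3)$ irregular elements.*

*Proof.* We count the elements that violate an assumption of Claim 12. For a fixed defect $z$, each residue class has at most $12k$ positions $i$ with $z\in[i..i+12kq)$. There are $O(k)$ defects and $O(k)$ classes, so the first assumption fails for $O(k^3)$ elements.

Call a non-empty subinterval of $[i_0..j)$ *dense* if its length is at most $10q$ times its weight. Dense intervals play a role similar to the locked fragments of [7]. Their union $Z$ does not depend on $i$. A minimal family of dense intervals with union $Z$ covers each position at most twice, so $|Z|\le200kq$. Every dense interval contains a defect, so $Z$ consists of at most $10k$ maximal intervals. Hence $Z^+=Z+[-k-1..k+1]$ is a union of at most $10k$ intervals of total length $O(kq+k^2)$.

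Suppose that some group for $i$ is tangled. Then $c+\omega+1\le2\omega$, so each side of the group has length at most
$$2q(c+\omega+1)+c\le5q\omega.$$
One side has weight at least $\omega/2$ and is therefore dense. Take a defect $z$ on the other side, or on the same side if the group is central. By (3), $s-z$ is within $k+1$ of a position of the dense side. Thus $s\in z+Z^+$.

Over all defects $z$, the sets $z+Z^+$ form $O(k^2)$ intervals of total length $O(k^2q+k^3)$. If $q\le k$, they contain $O(k^3)$ integers. If $q>k$, their total length is $O(k^2q)$, so they contain $O(k^2)$ integers from each residue class. Only $O(k)$ classes are possible for $s$, which again leaves $O(k^3)$ values. ◁

Claims 11 and 13 complete the proof of the theorem. ∎

## 3 Computing Tails and Stray Positions

An element $x\in S(I,j)$ is *stray* if $\mathrm{tail}(x)\not\subseteq S(I,j)$. The other elements form maximal tails, at most one in each residue class modulo $q(I)$. The *representation* of $S(I,j)$ lists the stray elements and the first elements of the maximal tails. By Theorem 9, it has size $O(K)$. We now compute the representations from the array $E$ and the steps alone.

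**Lemma 14.** *Let $b=O(\log n)$ be a power of two. For the multiples $j$ of $b$ in increasing order, one can generate the representations of $S(I,j)$ for all blocks $I$ with $|I|\ge b$ and $j\in J(I)$. This takes $O(nk+\frac nbK\log n)$ total time and $O(n)$ space.*

*Proof.* We compute $E$ and the steps in $O(nk)$ time. As $j$ grows, we maintain a bit vector marking the centres $s$ with $E[s]\ge j$. After bucket sorting the centres by $E$, this takes $O(n)$ time in total.

Fix a block $I$ of length $\ell\ge b$ and step $q$; note that $q\le\ell$. Let
$$C_j=j+S(I,j)=\{s\in j+I:E[s]\ge j\}.$$
An integer $s$ is a *switch* if exactly one of $s$ and $s+q$ belongs to $C_j$. Each maximal progression with difference $q$ in $C_j$ gives two switches, which identify its ends. Hence there are $O(K)$ switches. Using shifts, masks, and an exclusive or on the bit vector, we can list the switches in any interval of length $b$ in constant time plus constant time per switch.

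For the first $j\in J(I)$, which is a multiple of $b$, we list the switches by scanning an interval of length $\ell+q$. This takes $O(\ell/b+K)$ time.

For each subsequent $j$, we first test the switches of $C_{j-b}$. Any other switch $s$ has $s$ or $s+q$ in the symmetric difference of $C_j$ and $C_{j-b}$. This difference has two kinds of elements.

- Elements of the two length-$b$ intervals by which $j+I$ and $j-b+I$ differ. We find the corresponding switches by scanning four intervals of length $b$.
- Centres $s\in j-b+I$ with $j-b\le E[s]<j$. For each of them, we test $s$ and $s-q$.

Duplicates are removed with an auxiliary marking array.

A centre $s$ is of the second kind for only one $j$. The blocks for which this happens satisfy $s-(j-b)\in I$ and $j-b\in J(I)$. By Observation 7(2), there are at most two of them, and a table of logarithms locates them in constant time. Thus elements of the second kind cost $O(n)$ time over all blocks.

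To obtain the representation, we traverse backwards each maximal progression whose last element $s$ satisfies $s+q\in j+I$. These progressions consist exactly of the stray elements, shifted by $j$. The remaining progressions are the shifted maximal tails. This takes $O(K)$ time.

There are $O(\frac nb\log n)$ pairs $(I,j)$, and the values $\ell/b$ sum to $O(\frac nb\log n)$ over all blocks. The time bound follows. At any moment we store $O(\ell)$ words for each of $O(1)$ blocks of each length $\ell$, which is $O(n)$ in total. ∎

## 4 Decomposition with Gaps in $O(gKn\log n)$ Time

**Lemma 15.** *Palindromic Minima can be solved in $O(Kn\log n)$ time and $O(n)$ space. For $m=1$, it has a min-circuit of size $O(Kn\log n)$.*

*Proof.* We run Lemma 14 with $b=1$. When $j$ enters the range of a block $I$, all the values $a_i$ for $i\in I$ are known. We order them by the residue of $i$ modulo $q(I)$ and then by $i$. In $O(|I|)$ time, we preprocess this list for constant-time range minimum queries [5]. The structure is discarded when $j$ leaves the range.

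The intersection of a tail with $[0..j-m]$ is contiguous in the list. Hence the minimum of $a_i$ over $S(I,j)\cap[0..j-m]$ can be computed in $O(K)$ time. By Observation 7, the $O(\log n)$ blocks whose ranges contain $j$ account for all valid pairs $(i,j)$ with $j-i\ge3$. The pairs with $j-i\le2$ are checked directly using $E$.

For $m=1$, only whole tails are queried. It then suffices to compute the minima of all tails of $I$ from right to left, with one minimum operation per position. ∎

*Proof of Theorem 1.* For $h\in[0..g]$, let $G_h[j]$ be the minimum total gap length in a decomposition of $T[0..j)$ with at most $h$ gaps. Let $G_{-1}$ be infinite everywhere. Then $G_h[0]=0$ and, for $j\ge1$,
$$G_h[j]=\min\Big(\mu_j,\ \ j+\min_{i<j}\big(G_{h-1}[i]-i\big)\Big),$$
where $\mu_j$ is the output of Palindromic Minima for $a_i=G_h[i]$. The two terms correspond to the last part being a $k$-palindrome or a gap.

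The second term is maintained in constant time per position, so $g+1$ applications of Lemma 15 compute $G_g[n]$. We store the minimizing positions and recover the decomposition by backtracking. ∎

## 5 Computing $k$-Palindromic Length in $O(Kn)$ Time

In this section, single letters are $k$-palindromes. Let $F[j]$ be the $k$-palindromic length of $T[0..j)$, with $F[0]=0$. The following property is known for exact palindromes [6], and it also holds with errors.

**Lemma 16.** *For every $j\in[1..n]$, we have $|F[j]-F[j-1]|\le1$.*

*Proof.* Appending a one-letter factor shows that $F[j]\le F[j-1]+1$. Conversely, take an optimal factorization of $T[0..j)$. If its last factor is a letter, remove it. Otherwise the last factor is $cXc'$, where $c,c'$ are letters and $X$ is a $k$-palindrome, and we replace it by $c$ and $X$. In both cases, $F[j-1]\le F[j]+1$. ∎

Let $b$ be the largest power of two not exceeding $\max(1,\frac1{32}\log_2n)$. A sequence of integers is *smooth* if its consecutive entries differ by at most 1. A pointwise minimum of smooth sequences is smooth.

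A *chunk* is a smooth sequence of length at most $4b$. As in [6], we store it in $O(1)$ words as its length, its first entry, and two bits per difference. The following operations on chunks take constant time:

1. extracting a contiguous part, reversing, adding a constant, extending to the right with differences $+1$, and concatenating, provided that the result is a chunk;
2. taking the pointwise minimum of two chunks of equal length;
3. given a chunk $z_0,\dots,z_{p-1}$ and integers $q,r\ge1$ with $(r-1)q<p$, forming the chunk $t\mapsto\min_{0\le v<r}z_{t+vq}$ on $[0..p-(r-1)q)$.

Indeed, operation 2 is trivial if the first entries differ by at least $8b$, and operation 3 is trivial if $r=1$. In all other cases, the result is determined up to a known additive constant by at most $16b$ bits of differences and $O(1)$ integers of magnitude $O(b)$. Lookup tables for these cases can be built in $2^{16b}b^{O(1)}=O(n)$ time.

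We store longer smooth sequences, including the known prefix of $F$, as consecutive chunks of length $b$. Any part of length at most $4b$ can then be extracted in constant time. The next lemma lets us process a whole tail as one chunk.

**Lemma 17.** *Let $I=[e-\ell..e)$ be a block with $\ell\ge b$, and suppose that $F[0..e+b)$ is known. After $O(\ell/b)$-time preprocessing, the chunk*
$$\Phi_x:\ t\mapsto\min\{F[y+t]:y\in\mathrm{tail}(x)\},\qquad t\in[0..b),$$
*can be returned in $O(1)$ time for any $x\in I$.*

*Proof.* Let $q=q(I)$. For $u\ge1$, the positions whose tails have $u$ elements form the interval $I_u=I\cap[e-uq..e-(u-1)q)$. If $I_u\ne\emptyset$, define
$$H_u[z]=\min_{0\le v<u}F[z+vq]\qquad\text{for }z\in I_u+[0..b).$$
This is a smooth sequence of length less than $q+b$ that depends only on $F[0..e+b)$. For $x\in I_u$, we have $\Phi_x=H_u[x..x+b)$.

Let $r=\lceil b/q\rceil$. We store $H_u$ only when $r$ divides $u$. Any $u\ge1$ can be written as $u'+r'$, where $r$ divides $u'$ and $r'\in[1..r]$. Then
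$$H_u[z]=\min\Big(\min_{0\le v<r'}F[z+vq],\ H_{u'}[z+r'q]\Big),$$
with the second term omitted if $u'=0$. Since $(r'-1)q<b$, this formula gives up to $b$ consecutive entries of $H_u$ in $O(1)$ chunk operations. We use it both to build the stored sequences, in increasing order of $u$, and to answer queries.

There are at most $2\ell/(qr)$ stored sequences, each with $O(1+q/b)$ chunks. As $qr\ge\max(q,b)$, the preprocessing takes $O(\ell/b)$ time. ∎

*Proof of Theorem 2.* We append fewer than $b$ letters to $T$ so that $b$ divides $n$. This does not affect $F$ on the original prefixes. The algorithm has a *phase* for each $j=b,2b,\dots,n$. At the start of the phase $F[0..j-b]$ is known, and the phase computes $F$ on $P=[j-b+1..j]$.

Call a centre $s$ *relevant* if $s<2j$ and $E[s]>j-b$. Every valid pair $(i,y)$ with $i<y$ and $y\in P$ has a relevant centre. A relevant centre is *long* if $s\le2j-3b$ and $E[s]\ge j$, and *short* otherwise.

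A short centre either is one of at most $3b$ centres in $[2j-3b+1..2j)$ or satisfies $j-b<E[s]<j$. The latter holds in at most one phase. Hence there are $O(n)$ short centres over all phases, and we can list them in $O(n)$ time.

We maintain a chunk $U$ of upper bounds on $F$ over $P$. Initially, $U[y]=F[j-b]+y-(j-b)$.

*Long centres.* Consider a block $I=[e-\ell..e)$ with $\ell\ge b$ and $j\in J(I)$. We have $e+b\le j-b$, so Lemma 17 applies; its preprocessing is run when $j$ enters $J(I)$. For $i\in S(I,j)$ and $t\in[0..b)$, we have $i+t<j-t$, and the pair $(i+t,j-t)$ is valid. Thus
$$F[j-t]\le F[i+t]+1.$$
We obtain the representation of $S(I,j)$ from Lemma 14. For each stray element $i$ we take the chunk $F[i..i+b)$, and for each maximal tail with first element $x$ we take $\Phi_x$. We reverse the chunk, add 1, and replace $U$ by its pointwise minimum with the result.

If $s$ is long, then $(s-j,j)$ is valid and $j-(s-j)\ge3b$. By Observation 7(3), $s-j$ belongs to one of the sets $S(I,j)$ just processed. So $U$ now accounts for every valid pair that has a long centre and ends in $P$.

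*Short centres.* We go through $y\in P$ in increasing order, keeping $U$ only on $[y..j]$. At this point $F[0..y)$ is known. We process each short centre $s\le2y-1$ that has not yet been processed in this phase, as follows.

Let $z^*=\min(E[s],j)$, and skip $s$ if $z^*<y$. Otherwise, form the chunk $z\mapsto F[s-z]+1$ on $[y..z^*]$. It uses known values only, because $0\le s-z<y$. We extend it to $[y..j]$ with differences $+1$. By Lemma 16, all its entries are upper bounds on $F$. We replace $U$ by its pointwise minimum with this chunk.

Every valid pair $(i,y)$ with $i<y$ has centre at most $2y-1$, so all these pairs have now been taken into account. Hence $F[y]=U[y]$. We append this value to the stored prefix of $F$ and move to $y+1$.

*Complexity.* Short centres take $O(n)$ time in total. Long centres, including the applications of Lemmas 14 and 17, take $O(nk+\frac nbK\log n)$ time. This is $O(Kn)$, since $b=\Theta(\log n)$. The space is $O(n)$.

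To recover a factorization of $T[0..j)$, we scan $i=j-1,j-2,\dots$ until $(i,j)$ is valid and $F[i]=F[j]-1$. We report $T[i..j)$ and continue with $T[0..i)$. Each factor costs time proportional to its length, so this takes $O(n)$ time. ∎

## 6 Lower Bound for Min-Circuits

A subset of an abelian group is *$p$-thin* if it contains no sumset $X+Y$ with $|X|=|Y|=p$. Thin sets are a standard source of circuit lower bounds; see [13]. We refine Example 8 so that almost $k^2$ centres form a thin set. We use two known results.

**Fact 18** ([17, 18]; see also [13])**.** *If a Boolean matrix has $\nu$ ones and no all-ones $p\times p$ submatrix, then every OR-circuit that multiplies it by a Boolean vector has at least $\nu/p^2$ wires.*

**Fact 19** ([16])**.** *Let $\rho$ be a prime and $\tau\ge2$. The elements of $\mathbb F_{\rho^\tau}$ of norm 1 over $\mathbb F_\rho$ form a $(\tau!+1)$-thin subset of the additive group $\mathbb Z_\rho^\tau$, of size at least $\rho^{\tau-1}$.*

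Consider a thin set of vectors, over $\mathbb Z$ or $\mathbb Z_\rho$, with coordinates in $[0..h)$. It remains thin when the vectors are read as digit sequences of integers in a base at least $2h$. To see this, suppose that $X+Y$ is contained in the resulting set of integers, let $\varphi$ recover the vectors, and fix $x_0\in X$ and $y_0\in Y$. Adding two encoded vectors causes no carries, so
$$\varphi(x+y)=\varphi(x+y_0)+\big(\varphi(x_0+y)-\varphi(x_0+y_0)\big).$$
This exhibits a sumset with the same sizes of summands in the original set.

**Lemma 20.** *Fix $\tau\ge2$. For infinitely many $\sigma$, there are sets $A_1,B_1,A_2,B_2$ of $\sigma$ integers each such that $|A_1+B_1|=|A_2+B_2|=\sigma^2$, and*
$$C=(A_1+B_1)\cap(A_2+B_2)$$
*is $(\tau!+1)^2$-thin and has $\Omega(\sigma^{2-1/(\tau-1)})$ elements.*

*Proof.* Let $p=\tau!+1$ and $L=(2\rho)^\tau$. Encoding the set from Fact 19 in base $2\rho$ gives a $p$-thin set $D\subseteq[0..L)$ of size $\sigma\ge\rho^{\tau-1}$. By averaging, there is an integer $\theta$ with $-L<\theta<2L$ such that
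$$C'=\{(x,y)\in D\times D:x+y\in D+\theta\}$$
has at least $\sigma^3/(3L)=\Omega(\sigma^{2-1/(\tau-1)})$ elements.

Suppose that $X+Y\subseteq C'$. For each of the three linear forms $\lambda\in\{x,\,y,\,x+y\}$, the sumset $\lambda(X)+\lambda(Y)$ lies in a translate of $D$. So $|\lambda(X)|<p$ or $|\lambda(Y)|<p$. On one of the sets $X,Y$, two of the forms therefore take fewer than $p$ values. Any two of the forms determine a point, so this set has fewer than $p^2$ elements. Thus $C'$ is $p^2$-thin.

Let $\Lambda=10L$, and set
$$A_1=D,\qquad B_1=\{\Lambda y:y\in D\},\qquad A_2=D+\theta,\qquad B_2=\{(\Lambda-1)y:y\in D\}.$$
The two sumsets consist of the numbers $x+\Lambda y$ and $(z+\theta-y)+\Lambda y$, respectively, for $x,y,z\in D$. In both expressions the first summand has absolute value less than $\Lambda/2$, so the sum determines both summands. Hence both sumsets have size $\sigma^2$, and $C=\{x+\Lambda y:(x,y)\in C'\}$. This is the encoding of $C'$ in base $\Lambda$, so it is $p^2$-thin. ∎

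*Proof of Theorem 3.* Apply Lemma 20 with $\tau\ge1+1/\varepsilon$ and large $\sigma$. Let $N$ be an integer exceeding the absolute values of all elements of the four sets. Set $k=4\sigma-4$, take any $n\ge200N$, and let $o=\lfloor n/2\rfloor$. The string $T$ has ones at the $4\sigma$ positions $o+\delta$ for the *offsets*
$$\delta\in(A_1-10N)\cup(B_1+10N)\cup(A_2-30N)\cup(B_2+30N),$$
and zeros elsewhere.

We consider only the starting and ending positions
$$i=o-40N-100Nu+\alpha,\qquad j=o+1+40N+100Nv+\beta,$$
where $u,v\in[0..\lfloor n/(200N)\rfloor)$ and $\alpha,\beta\in[-5N..5N)$. Each such substring $T[i..j)$ contains all the ones. Its reflection maps $o+\delta$ to $o+\delta'$ exactly if
$$\delta+\delta'=100N(v-u)+\alpha+\beta.$$

If $u\ne v$, the right-hand side has absolute value at least $90N$, so no one is mapped onto a one. The distance from the nearest palindrome is then $4\sigma>k$.

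If $u=v$, the right-hand side has absolute value at most $10N$. The two offsets must then come from $A_1$ and $B_1$, or from $A_2$ and $B_2$. Each option gives at most one pair, and each pair lowers the distance $4\sigma$ by 2. Therefore
$$(i,j)\text{ is valid}\iff u=v\ \text{ and }\ \alpha+\beta\in C.$$

The validity matrix of these pairs is block diagonal. Elements of $C$ have absolute value less than $2N$, so each of them contributes $\Omega(N)$ ones to every diagonal block. The matrix thus has $\Omega(n|C|)$ ones. Since $C$ is thin, it has no all-ones square submatrix of order $(\tau!+1)^2$.

Take a min-circuit for $T$. Restrict the selected inputs to $\{0,\infty\}$, set all other inputs to $\infty$, and keep only the selected outputs. Reading 0 as true, we obtain an OR-circuit for this matrix. It has at most two wires per minimum operation and one per output. By Fact 18, the min-circuit has $\Omega(n|C|)=\Omega(k^{2-\varepsilon}n)$ operations. ∎
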